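\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large The Second Law along the Whole Apparent Horizon\\
in Two-dimensional Dilaton Gravity}
\vskip 0.5cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Noether charge entropy of an evaporating black hole is studied in the
semi-classical CGHS model, which has not been solved in closed form.
It is proved that, for arbitrary classical infalling matter, the entropy
increases along the whole apparent horizon at a rate of at least
$(\sqrt{e/2}-1)\kappa\lambda$. No expansion in the mass or in the distance from
the infalling matter is used. The increase is also proved for a two-parameter
region of models with local counter terms, which contains the RST and BPP
models. For the collapse of a shell, a sharp condition on the counter terms is
obtained, and the violations reported earlier near the shell are shown not to
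occur.
\end{abstract}

\section{Introduction}

The thermodynamics of black holes is one of the few reliable guides to quantum
gravity. Its laws were found for classical black holes \cite{BCH}, and their
meaning became clear with Hawking radiation \cite{Hawking}. The same radiation
makes the horizon shrink. The second law can then survive only through a
competition between the loss of area and the entropy of the quantum fields.
Near the end of evaporation neither effect is a small perturbation.

The CGHS model \cite{CGHS} allows this competition to be studied with the
backreaction of $N$ scalar fields included at leading order in $1/N$.
Wald's Noether charge \cite{Wald,IW} supplies an entropy, and Myers extended it
to the non-local effective action \cite{Myers}. He proved that it increases
along the apparent horizon in the RST model \cite{RST}. Fiola, Preskill,
Strominger and Trivedi obtained a related law in the same model \cite{FPST}.
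Both proofs use the exact solution.

Hirata, Fujiwara and Soda \cite{HFS} asked what happens without an exact
solution. For a shell collapsing in the semi-classical CGHS model, they computed
the rate of change of the entropy at the point where the horizon forms, and they
followed it numerically for some masses. They also considered the models of
Michaud and Myers \cite{MM}, with counter terms labelled by $\alpha$ and
$\beta$, and reported that the law fails in some of them already at the shell.

The unsoluble CGHS equations have been studied numerically \cite{Lowe,PS,APR} and
at large mass \cite{Ori}. For spherically reduced gravity, the increase along the
apparent horizon has been checked perturbatively \cite{BR}. There are also
general laws for causal horizons \cite{Wall} and conjectured ones for Q-screens
\cite{BE}, but these surfaces differ from the apparent horizon. On the apparent
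horizon the law is false for general quantum states \cite{FPST,Wall}, and it can
fail in Jackiw--Teitelboim gravity \cite{MSTV}. So it does not follow from a
general principle, and we know of no proof of it at all times in an unsoluble
model.

We give such a proof for classical matter on top of the incoming vacuum. The
method is to find inequalities which the field equations preserve. Section 2
treats the CGHS model with an arbitrary flux, and the result is
(\ref{main}). Section 3 treats the generic models, and the results are
(\ref{general}), (\ref{shellbound}) and (\ref{iff}).

\section{Entropy of the semi-classical CGHS model}

\subsection{The model and its solutions}
\label{sec:model}

With $\kappa=N/12$, the effective action is
\begin{align}
I={}&\frac{1}{2\pi}\int d^2x\sqrt{-g}\Big\{e^{-2\phi}\big[R+4(\nabla\phi)^2
+4\lambda^2\big]-\frac12\sum_{i=1}^N(\nabla f_i)^2\Big\}\nonumber\\
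&-\frac{\kappa}{8\pi}\int d^2x\sqrt{-g}\,R\frac{1}{\nabla^2}R .
\label{action}
\end{align}
We write $ds^2=-e^{2\rho}d\sigma^+d\sigma^-$, where $\sigma^\pm$ are the
coordinates which define the incoming vacuum, and put
\[
v=\lambda\sigma^+,\qquad u=\lambda\sigma^-+\log\kappa,\qquad
\Phi=e^{-2\phi}/\kappa,\qquad \Theta=\Phi e^{2\rho}.
\]
Subscripts $u,v$ denote partial derivatives. For $v<0$ the solution is the
linear dilaton vacuum, $\rho=0$ and $\Phi=e^{v-u}$. A shell of mass
$M=\kappa\lambda m\ge0$ falls in at $v=0$. It is followed by an arbitrary smooth
flux
\[
T(v)=\frac1{2\kappa}\sum_i(\partial_vf_i)^2\ge0 .
\]
The case $m=0$ describes collapse without a shell.

The generic models will differ from this one only in three constants
$\ell\ge0$, $c$ and $\epsilon$, related by
\begin{equation}
c=\ell^2+\epsilon+\tfrac14 .
\label{constants}
\end{equation}
For the CGHS model $\ell=c=\frac12$ and $\epsilon=0$. We keep the letters so
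that the calculation need not be repeated. Define the following functions of
$\Phi$:
\[
\chi=\Phi-c,\qquad r=\sqrt{\chi^2-\ell^2},\qquad F=\frac\chi r,\qquad
\delta=\chi-r,\qquad \bar y=\frac12+\delta .
\]
The regular region is $\Phi>0$, $\chi>\ell$, and the equations degenerate at
$\chi=\ell$. There $F\ge1$, and
\begin{equation}
\frac{d\delta}{d\chi}=1-F,\qquad \Phi=2r\bar y+\bar y^2+\epsilon .
\label{alg}
\end{equation}
Following Bilal, Callan and de Alwis \cite{BC,dA}, we diagonalize the kinetic
term by
\[
\Omega=\Phi+\rho+(\tfrac12-c)\log\Phi,\qquad dX=\frac r\Phi\,d\Phi .
\]
Unlike them, we leave the potential unchanged. We shall need
\[
G=-\frac{dF}{dX}=\frac{\ell^2\Phi}{r^4}\ge0 .
\]
In terms of
\[
p=\Omega_v,\qquad a=X_v,\qquad y=p-a,\qquad
\Pi=p^2-a^2+\epsilon=2ay+y^2+\epsilon,
\]
the field equations and the $vv$ constraint give
\begin{equation}
p_u=-\Theta,\qquad a_u=-F\Theta,\qquad p_v=\Pi-T,\qquad
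\Theta_v=2(p-Fa)\Theta .
\label{eom}
\end{equation}
This reduction is verified for all the models in Section \ref{sec:gen}.
The $uu$ constraint will not be needed. For the derivatives along ingoing rays
we use
\[
D=-\frac{\Omega_u}{\Theta},\qquad B=-\frac{X_u}{\Theta},\qquad
E=-\frac{\Phi_u}{\Theta}=\frac\Phi rB .
\]
By (\ref{eom}),
\begin{equation}
D_v=1-2(p-Fa)D,\qquad B_v=F-2(p-Fa)B .
\label{DB}
\end{equation}

The fields $\Phi$ and $\rho$ are continuous across the shell, while $p$ and $a$
both drop by $m$. Hence, at $v=0+$,
\begin{equation}
a=r-m,\qquad y=\bar y,\qquad E=1,\qquad D=\frac{\chi+\frac12}{\Phi}.
\label{initial}
\end{equation}
The first of these is the known solution on the shell \cite{RST2,HFS}.
Equations (\ref{DB}) and (\ref{initial}) show that $D$, $B$ and $E$ are always
positive.

We work in the region determined by the data. This is the union of the
rectangles $Q=(-\infty,u_1]\times[0,v_1]$ on which the solution is smooth and
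regular. At past null infinity it approaches the classical solution, in the
following sense: on each $Q$, the functions $\Phi-e^{v-u}$ and $e^{-u}\rho$ are
bounded together with their first derivatives. It follows that, on each $Q$,
\begin{gather}
a,\ \Theta=O(\Phi),\qquad r-a=O(1),\qquad
y-\tfrac12,\ B-1,\ E-1=O(\Phi^{-1}),\nonumber\\
F-1=O(\Phi^{-2}),\qquad G=O(\Phi^{-3}).
\label{asym}
\end{gather}
Since $y_u=(F-1)\Theta$, we obtain
\begin{equation}
y=\frac12+\int_{-\infty}^u(F-1)\Theta\,du'\ \ge\ \frac12 .
\label{y}
\end{equation}
Differentiation under the integral shows that $y_v\to0$ as $u\to-\infty$.

The departure from the vacuum is measured by $k=r-a$ and $w=\bar y-y$.
From (\ref{alg}) and (\ref{y}),
\begin{gather}
w=\int_{-\infty}^u(F-1)(E-1)\Theta\,du',\label{w}\\
\frac{\Phi a}{r}-\Pi=(2a+y+\bar y)\,w-(\bar y^2+\epsilon)\frac kr .
\label{diff}
\end{gather}

Solutions with these boundary conditions exist. Put $f=\Phi-e^{v-u}$ and
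$n=\chi+\frac12-p$, and regard (\ref{y}) as the definition of $y$. Then $k=n-w$,
and the evolution equations are
\[
f_v=f-\frac{\Phi k}r,\qquad n_v=\frac{\Phi a}r-\Pi+T,\qquad
\rho_v=\frac{\bar yk}r-w,
\]
with $f=\rho=0$ and $n=m$ at $v=0+$. Consider the Banach space of functions of
$u\le u_1$ which are bounded with their derivatives up to a fixed order.
By (\ref{diff}) and $w=O(e^u)$, these equations form an ordinary differential
equation for $(f,n,e^{-u}\rho)$ in that space, with a locally Lipschitz right
hand side. Picard's theorem gives a unique maximal solution. It obeys
$(p_u+\Theta)_v=2y(p_u+\Theta)$, so $p_u=-\Theta$, and all of (\ref{eom})
follows.

\subsection{Evolution of the entropy}

\subsubsection{Entropy formula}

In the coordinates $\sigma^\pm$, the entropy of \cite{Myers,HFS} is
\[
S=2e^{-2\phi}+2\kappa\rho=2\kappa\Omega .
\]
The apparent horizon is the curve $\phi_v=0$, that is, $a=0$. Because $a_u<0$,
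an ingoing ray meets it at most once, passing from the exterior $a>0$ to the
trapped region $a<0$. Each connected piece of the horizon is a smooth curve
$u=u_H(v)$ with slope $a_v/(F\Theta)$. We introduce
\[
Z=a_v+T,\qquad \eta=F\Pi-Z .
\]
On the horizon $p=y$, so the rate of change along it is
\begin{equation}
\frac1{2\kappa\lambda}\frac{dS}{d\sigma^+}\Big|_{\rm A.H.}
=\dot\Omega=y-\frac{DZ}F+\frac{DT}F .
\label{rate}
\end{equation}
Only the middle term can be negative, so we need upper bounds on $D$ and $Z$.

There are two useful representations of $Z$. Equations (\ref{eom}) give
\[
Z_u=Ga\Theta-2F(p-Fa)\Theta,\qquad \Pi_u=-2(p-Fa)\Theta,\qquad F_u=GB\Theta .
\]
Consequently
\[
(Z-2ay)_u=ag\Theta,\qquad \eta_u=G\xi\Theta,
\]
where
\[
g=G+2(F-1)^2,\qquad \xi=\Pi B-a=(2yB-1)a+(y^2+\epsilon)B .
\]
As $u\to-\infty$, we have $Z-2ay=y^2+\epsilon-y_v\to\epsilon+\frac14$ and
$\eta=(F-1)\Pi+y_v\to0$. Therefore
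\begin{align}
Z&=2ay+\epsilon+\tfrac14+\int_{-\infty}^uag\Theta\,du',\label{Z}\\
\eta&=\int_{-\infty}^uG\xi\Theta\,du' .\label{eta}
\end{align}
Along an outgoing ray, (\ref{eom}), (\ref{DB}) and $a_v=F\Pi-\eta-T$ give
\begin{align}
\Pi_v&=2(p-Fa)\Pi+2a\eta-2yT,\label{Piv}\\
\xi_v&=(1+2aB)\eta+(1-2yB)T .\label{xiv}
\end{align}

\subsubsection{Preserved inequalities}
\label{sec:ineq}

In this subsection we assume $\ell>0$ and $\epsilon\ge-\frac14$. Then
$y^2+\epsilon\ge0$ and $\bar y^2+\epsilon\ge0$. We fix a rectangle $Q$ and write
$C$ for constants which depend on $Q$ and on the solution.

\medskip\noindent{\it (i) The signs of $\xi$ and $\eta$.}
On the shell, (\ref{alg}) and (\ref{initial}) give $\Pi=\Phi-2m\bar y$ and
\[
\xi=m(\bar y^2+\epsilon)/\Phi\ge0 .
\]
Let $\mu(v)$ be the supremum of $\max(-\xi,0)$ over the points of $Q$ which have
$a\ge0$ and advanced time at most $v$. It is finite by (\ref{asym}).

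Take a point with $a\ge0$ and $\xi<0$. The second expression for $\xi$ forces
$a>0$ and $2yB<1$, so the flux term in (\ref{xiv}) is non-negative. The ingoing
ray to the past of the point lies in the exterior. Hence (\ref{eta}) gives
$\eta\ge-C\mu\Phi^{-2}$. Since $0<1+2aB=O(\Phi)$, we find $\xi_v\ge-C\mu(v)$.

Now follow the outgoing ray to the past until $\xi$ vanishes. This happens no
later than at the shell. On the way $a$ stays positive, because $a=0$ is
incompatible with $\xi<0$. Integration along this segment yields
$\mu(v)\le C\int_0^v\mu\,dv'$, and Gronwall's inequality gives $\mu=0$. Thus
\begin{equation}
\xi\ge0\quad\mbox{and}\quad\eta\ge0\qquad\mbox{wherever } a\ge0 .
\label{ineq1}
\end{equation}

\medskip\noindent{\it (ii) Comparison with the vacuum.}
From $r_v=F\Phi a/r$ and (\ref{diff}),
\begin{equation}
k_v=F(2a+y+\bar y)\,w-F(\bar y^2+\epsilon)\frac kr+\eta+T .
\label{kv}
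\end{equation}
From (\ref{DB}), we have $E_v=F\Phi/r-\Lambda E$, where
\[
\Lambda=2(p-Fa)+\frac ar\Big(\frac{F\Phi}r-1\Big).
\]
This can be rewritten as
\begin{gather}
E_v=-\Lambda(E-1)+K\frac kr+2w,\label{Ev}\\
K=\frac{F\Phi}r-2\bar y=2\bar y(F-1)+\frac Fr(\bar y^2+\epsilon)\ge0 .\nonumber
\end{gather}
Both $\Lambda$ and $K/r$ are bounded on $Q$.

This time let $\mu(v)$ be the supremum of $\max(-k,1-E,0)$ over $Q$ up to
advanced time $v$. By (\ref{w}), $w\ge-C\mu/\Phi$. Where $k<0$ we have $a>r>0$,
so $\eta\ge0$ and $0<2a+y+\bar y=O(\Phi)$. There (\ref{kv}) gives
$k_v\ge-C\mu$. Where $E<1$, (\ref{Ev}) gives $E_v\ge-C\mu$. Initially $k=m\ge0$
and $E=1$, so again $\mu(v)\le C\int_0^v\mu\,dv'$ and $\mu=0$. Together with
(\ref{w}), this proves that everywhere
\begin{equation}
a\le r,\qquad E\ge1,\qquad \tfrac12\le y\le\bar y .
\label{ineq2}
\end{equation}

\medskip\noindent{\it (iii) A bound on $D$.}
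The coefficient $p-Fa=y-(F-1)a$ in (\ref{DB}) may be less than $\frac12$, but
the harmful part is a total derivative. Since $0<\delta<\ell$, we can define
\[
h=\int_\delta^\ell\frac{\ell^2-x^2}{x^2+2cx+\ell^2}\,dx>0 .
\]
The integrand equals $r/\Phi$ at $x=\delta$, so $h_v=(F-1)a$. Hence
\[
(De^{-2h})_v=e^{-2h}-2y\,De^{-2h}\le1-De^{-2h}.
\]
Suppose that $c\le\frac12$, and put $D_*=(\ell+\frac12)/(\ell+c)\ge1$. On the
shell $D=1+(\frac12-c)/\Phi\le D_*$. Therefore, everywhere,
\begin{equation}
D<D_*e^{2h}.
\label{ineq3}
\end{equation}

\medskip
The estimates continue to hold if further shells fall in later. Such a shell
lowers $p$ and $a$ equally and leaves $\Phi,y,B,D$ unchanged. So $k$ increases.
Also $\xi$ remains non-negative in the new exterior, since it is affine in $a$
and non-negative at $a=0$. The horizon jumps to smaller $u$, which raises $S$
because $\Omega_u<0$.

\subsubsection{The second law}

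Consider a point of the horizon. Along the ingoing ray through it,
$dr/da=E\ge1$ and $\Theta\,du=-d\chi/E$. With primes marking exterior points of
that ray, we have $0\le a'\le r'-r$. Then (\ref{Z}) gives
\begin{equation}
Z\le Z_*:=\epsilon+\tfrac14+J_1-rJ_0,
\label{Zstar}
\end{equation}
where, with $L=\frac12\log\frac{\chi+\ell}{\chi-\ell}$,
\begin{align}
J_0&=\int_\chi^\infty g'\,d\chi'
=\Big(2\ell-\frac c{2\ell}\Big)L-4\delta+\frac{\ell^2+c\chi}{2r^2},\nonumber\\
J_1&=\int_\chi^\infty r'g'\,d\chi'=\delta^2+\delta+\Phi(F-1).
\label{J}
\end{align}
Collecting the terms,
\begin{equation}
Z_*=2r\delta+\frac{\ell^2+c\chi}{2r}+\Big(\frac c{2\ell}-2\ell\Big)rL .
\label{Zclosed}
\end{equation}
On the shell $E=1$, so $Z=Z_*$ there, whatever the value of $\epsilon$.

We now specialize to the CGHS model and put $s=\sqrt{1-1/\Phi}\in(0,1)$. Then
\[
F=\frac{1+s^2}{2s},\qquad \bar y=\frac1{1+s},\qquad D_*=1,\qquad
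h=\int_0^s\frac{t\,dt}{(1+t)^2}.
\]
The last integral is at most $\log2-\frac12$. It is also at most
$\int_0^st\,dt/(1+t^2)$. So (\ref{ineq3}) gives
\[
D\le\min(4/e,\ 1+s^2).
\]
Next, $-\log s\ge2(1-s)/(1+s)$ implies
\[
Z_*=\frac1{4s}+\frac s{(1+s)^2}+\frac{s\log s}{2(1-s^2)}\le\frac1{4s}.
\]
Thus $Z/F\le1/[2(1+s^2)]$ on the horizon. By (\ref{ineq1}), we also have
$Z/F\le\Pi=y^2$ there. Combining these bounds,
\[
\frac{DZ}F\le\min\Big(\frac12,\ \frac4e\,y^2\Big).
\]
The two entries are equal at $y_*=\sqrt{e/8}$. The function $y-4y^2/e$ decreases
for $y\ge\frac12$, and $y-\frac12$ increases. Hence $y-DZ/F\ge y_*-\frac12$ for
every $y\ge\frac12$, and (\ref{rate}) gives our main result.

\medskip\noindent
{\it In the semi-classical CGHS model, for every shell mass $M\ge0$ and every
flux $T\ge0$, at every point of the apparent horizon,}
\begin{equation}
\frac{dS}{d\sigma^+}\Big|_{\rm A.H.}\ \ge\
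\Big(\sqrt{\frac e2}-1\Big)\kappa\lambda+2\kappa\lambda\,\frac{DT}F
\ >\ 0.16\,\kappa\lambda .
\label{main}
\end{equation}
The bound is uniform, so it holds arbitrarily close to the singularity.

For a single shell, the rate at which the entropy starts to grow is exactly
\[
2\kappa\lambda\Big[\frac1{1+s}-\frac{2sZ_*}{1+s^2}\Big],\qquad
\frac s{1-s^2}=m .
\]
It tends to $\kappa\lambda$ as $M\to0$, and to $\kappa\lambda/2$ as
$M\to\infty$. The constant in (\ref{main}) therefore cannot be raised above
$\frac12$. The expression printed in \cite{HFS} for this initial rate has the
same sign, but it grows linearly with $M$ and does not agree with ours.

\section{Entropy of generic two-dimensional models}

\subsection{Action with counter terms}
\label{sec:gen}

We add to (\ref{action}) the terms \cite{MM}
\[
-\frac\kappa{8\pi}\int d^2x\sqrt{-g}\,\{\alpha\phi R+\beta(\nabla\phi)^2\}.
\]
As in \cite{HFS}, we choose the state so that the linear dilaton vacuum is a
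solution, and we consider the models whose kinetic term can degenerate:
\[
\gamma:=1-\frac\alpha2-\frac\beta4\ge0 .
\]
The vacuum carries a flux proportional to $-\beta$. For this reason positive
$\beta$ is regarded as unphysical in \cite{HFS}, but we shall include it.
The constants of Section \ref{sec:model} are
\[
\ell^2=\frac\gamma4,\qquad c=\frac12-\frac\alpha8,\qquad
\epsilon=\frac\beta{16},
\]
and they satisfy (\ref{constants}). The entropy acquires the term
$-\kappa\alpha\phi/2$, so it is still $2\kappa\Omega$ up to a constant.

The metric equation, its difference from the dilaton equation, and the $vv$
constraint read \cite{HFS}
\begin{gather}
\Phi(4\phi_u\phi_v-2\phi_{uv})+\Theta+\rho_{uv}-\frac\alpha4\phi_{uv}=0,
\label{e1}\\
\chi\rho_{uv}=\Big(\Phi-\frac{\alpha+\beta}8\Big)\phi_{uv},\label{e2}\\
\Phi(2\phi_{vv}-4\phi_v\rho_v)+\rho_v^2-\rho_{vv}
-\frac\alpha4(2\phi_v\rho_v-\phi_{vv})-\frac\beta4\phi_v^2+\frac\beta{16}=T .
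\label{e3}
\end{gather}
Equation (\ref{e1}) is $\Omega_{uv}=-\Theta$. Next, $X_v=-2r\phi_v$ gives
$X_{uv}=-2r\phi_{uv}+4F\Phi\phi_u\phi_v$. Eliminating $\phi_u\phi_v$ by
(\ref{e1}) and $\rho_{uv}$ by (\ref{e2}), we get
\[
X_{uv}+F\Theta=\Big(2\ell^2-c+\frac{\alpha+\beta}8\Big)\frac{\phi_{uv}}r=0 .
\]
Finally, $\Omega_v=\rho_v-(2\chi+1)\phi_v$ and
$(2\chi+1)^2-4r^2=4\Phi-\beta/4$. These turn (\ref{e3}) into $p_v=\Pi-T$, and
they turn $\Theta_v=2(\rho_v-\phi_v)\Theta$ into the last of (\ref{eom}).
This verifies (\ref{eom}) for all the models.

For a shell, the horizon forms at $r=m$. We mark values at that point by the
subscript $0$, so that
\begin{equation}
\chi_0=\sqrt{m^2+\ell^2},\qquad \Phi_0=\chi_0+c .
\label{birth}
\end{equation}
A horizon forms on the shell only if $\Phi_0>0$, since $\Phi=e^{-2\phi}/\kappa$.

\subsection{The second law for generic models}

\subsubsection{Soluble models}

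For $\gamma=0$ we have $F=1$ and $y=\frac12$, and $Z=c$ on the horizon. Thus
\[
\dot\Omega=\tfrac12-cD+DT,\qquad D_v=1-D .
\]
If $c\le0$, the rate is positive. If $0<c<\frac12$, then $D<1/(2c)$ on the shell
and hence at all times, so the rate is again positive. If $c=\frac12$, then
$D=1$ and $\dot\Omega=T$. The entropy therefore never decreases for $\beta\le4$,
and it increases strictly for $\beta<4$. For the RST model,
$(\alpha,\beta)=(2,0)$, this is Myers's result \cite{Myers}.

For $T=0$, the rate on the shell is $\dot\Omega=\alpha m/(8\Phi_0)$, in
agreement with \cite{HFS}. That paper reads off from it the range
$0<\alpha<4(2m+1)$ for entropy increase. The upper limit is just $\Phi_0>0$.
Beyond it, there is no horizon on the shell.

\subsubsection{Unsoluble models with arbitrary matter}

Let $\gamma>0$, $\alpha\ge0$ and $-4\le\beta\le0$. Then $c\le\frac12$ and
$-\frac14\le\epsilon\le0$, so all the inequalities of Section \ref{sec:ineq}
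apply. By (\ref{rate}) and (\ref{ineq1}),
\[
\dot\Omega\ge y-D(y^2+\epsilon).
\]
The function $y+\epsilon/y$ is non-negative and increasing for $y\ge\frac12$.
So (\ref{ineq2}) and (\ref{ineq3}) give
\[
D\,\frac{y^2+\epsilon}y<D_*\,j(\delta),\qquad
j(\delta)=e^{2h}\,\frac{\bar y^2+\epsilon}{\bar y}.
\]
Using $\epsilon\le0$ and (\ref{alg}), we find
\[
\frac{d\log j}{d\delta}
=\frac{\bar y^2-\epsilon}{\bar y(\bar y^2+\epsilon)}-\frac{2r}\Phi
\ \ge\ \frac1{\bar y}-\frac{2r}\Phi
=\frac{\bar y^2+\epsilon}{\bar y\,\Phi}\ \ge\ 0 .
\]
Hence $j(\delta)\le j(\ell)=(\ell+c)/(\ell+\frac12)=1/D_*$, and $\dot\Omega>0$.
Together with the soluble case, this proves the following.

\medskip\noindent
{\it For every $M\ge0$ and every flux $T\ge0$, along the whole apparent horizon,}
\begin{equation}
\frac{dS}{d\sigma^+}\Big|_{\rm A.H.}>0\qquad\mbox{\it if}\quad
\alpha\ge0,\quad -4\le\beta\le0,\quad \gamma\ge0 .
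\label{general}
\end{equation}
In the $(\alpha,\beta)$ plane this is the closed quadrilateral whose vertices are
the CGHS model $(0,0)$, the RST model $(2,0)$, the BPP model $(4,-4)$
\cite{BPP}, and the point $(0,-4)$.

\subsubsection{Unsoluble models with a single shell}

For $m>0$ and $T=0$, the restriction on $\alpha$ can be removed. Let $\gamma>0$
and $-4\le\beta\le4$. Define $\nu=p-\Pi D$. Equations (\ref{rate}), (\ref{DB})
and (\ref{Piv}) give
\begin{equation}
\dot\Omega=\nu+\frac{\eta D}F\quad\mbox{on the horizon},\qquad
\nu_v=-2a\eta D\quad\mbox{everywhere}.
\label{nu}
\end{equation}
On the shell, (\ref{alg}) and (\ref{initial}) give
$\nu=m(\bar y^2-\epsilon)/\Phi$.

By (\ref{Z}), $a_v>0$ at every point of the horizon. An outgoing ray can
therefore cross the horizon only from the trapped side. So the ray through a
horizon point $P$ has been trapped ever since it crossed the shell. We claim that
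$\eta\ge0$ on this segment.

First consider any trapped point with $\Pi\ge0$. In the trapped region
$p-Fa\ge y>0$, so $\Pi_u<0$. Thus $\Pi\ge0$ on the ingoing ray between the horizon
and the point, and $\xi=\Pi B-a\ge0$ there. With (\ref{ineq1}) and (\ref{eta}),
this shows that $\eta\ge0$ at the point.

Now $\Pi=y^2+\epsilon>0$ at $P$, since $y>\frac12$. Follow the outgoing ray
backwards from $P$. As long as $\Pi\ge0$ we have $a\eta\le0$, so (\ref{Piv})
gives $\Pi_v\le2(p-Fa)\Pi$. It follows that
\[
\Pi(v)\ge\Pi(P)\exp\Big[-2\int_v^{v_P}(p-Fa)\,dv'\Big]>0 .
\]
Hence $\Pi$ never reaches zero, and the claim follows.

By (\ref{nu}), $\nu$ does not decrease along the segment, and
$\dot\Omega\ge\nu$ at $P$. The segment starts on the trapped part of the shell,
where $\Phi\le\Phi_0$ and $\bar y\ge\bar y_0>\frac12$. We conclude that

\medskip\noindent
{\it for a single shell, with $\gamma>0$ and $-4\le\beta\le4$, along the whole
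apparent horizon,}
\begin{equation}
\frac{dS}{d\sigma^+}\Big|_{\rm A.H.}\ \ge\
\frac{2M}{\Phi_0}\Big(\bar y_0^2-\frac\beta{16}\Big)>0 .
\label{shellbound}
\end{equation}

To see that this is sharp, consider the exact initial rate. For $\gamma>0$ and
any $\beta$, it is
\begin{equation}
\dot\Omega_0=\bar y_0-\frac{\chi_0+\frac12}{\Phi_0}\,\frac{Z_*}{F_0},
\label{exact}
\end{equation}
with $Z_*$ given by (\ref{Zclosed}) at $r=m$. As $m\to\infty$, we have
$Z_*\to\epsilon+\frac14$, and
\[
\frac{dS}{d\sigma^+}\Big|_0\to\frac{\kappa\lambda}2\Big(1-\frac\beta4\Big).
\]
The same limit holds for $\gamma=0$, and the right hand side of
(\ref{shellbound}) also tends to it. Thus the bound is asymptotically exact for
large masses. In the CGHS model, for example, a black hole made from a large
shell produces entropy at a rate of at least
$\frac12\kappa\lambda\,[1-O(m^{-2})]$ throughout its life.
For $\beta>4$ the limit is negative. Hence, {\it among the models with
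$\gamma\ge0$ and $\beta\ge-4$,}
\begin{equation}
\begin{array}{c}
\mbox{\it the entropy is non-decreasing along the whole horizon}\\
\mbox{\it for every shell mass if and only if $\beta\le4$.}
\end{array}
\label{iff}
\end{equation}

It remains to discuss $\beta<-4$, where the ambient flux makes a large black hole
grow at first. The counterexample of \cite{HFS} lies in this range. Fix $\ell>0$
and $m$. By (\ref{Zclosed}) and (\ref{exact}), the product $\Phi_0\dot\Omega_0$
is an affine function of $c$. The range in question is $-\chi_0<c<\ell^2$.

At $c=\ell^2$ the product is positive by (\ref{shellbound}). At $c=-\chi_0$ we
have $\Phi_0=0$ and $J_0\ge0$, so (\ref{Zstar}) and (\ref{J}) give
\[
Z_*\le-\chi_0-\ell^2+\delta_0^2+\delta_0=-m(1+2\delta_0)<0 .
\]
The product is positive at this end too, and hence on the whole range. Therefore
{\it in every model with $\gamma\ge0$ and $\beta<4$, the entropy increases near
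the shell whenever a horizon forms on it.}

The example of \cite{HFS} is $\alpha=12$, $\beta=-20.1$, with a negative rate
reported near $M=\kappa\lambda$. Here $c=-1$ and $\ell^2=1/160$. By
(\ref{birth}), a horizon forms only for $m^2>159/160$, and for all such masses
the initial rate is positive. Formula (\ref{exact}) has a pole at $m^2=159/160$
and is negative just below it, but those masses would require $e^{-2\phi}<0$ on
the horizon.

\section{Conclusion}

We have followed the Noether charge entropy along the apparent horizon of an
evaporating black hole without solving the field equations. In the semi-classical
CGHS model it grows at a uniformly positive rate, for any classical infalling
matter and for as long as the horizon exists. This proves the behavior which
Hirata, Fujiwara and Soda observed numerically for a shell. It also shows that
Myers's theorem does not depend on exact solubility, since the increase holds in
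the whole region (\ref{general}).

For the generic models, our conclusion differs from that of \cite{HFS}. None of
the models admitted there violates the second law near the shell. For a shell and
$\beta\ge-4$, the law holds at all times and for all masses exactly when
$\beta\le4$. These calculations thus give no reason to modify the entropy formula
or to discard any model with $\beta\le0$.

Two cases are not settled here. One is an arbitrary flux in the unsoluble models
outside the region (\ref{general}). The other is the evolution far from the shell
in the unsoluble models with $\beta<-4$. Our proofs also use the incoming vacuum
and the condition $T\ge0$. The examples of \cite{FPST,Wall} show that some
restriction on the state is necessary, and it would be interesting to find the
weakest one.

\begin{thebibliography}{99}
\bibitem{BCH} J.M. Bardeen, B. Carter and S.W. Hawking,
{\sl Comm.\ Math.\ Phys.} {\bf 31} (1973) 161.
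\bibitem{Hawking} S.W. Hawking, {\sl Comm.\ Math.\ Phys.} {\bf 43} (1975) 199.
\bibitem{CGHS} C.G. Callan, S.B. Giddings, J.A. Harvey and A. Strominger,
{\sl Phys.\ Rev.\ D} {\bf 45} (1992) R1005.
\bibitem{Wald} R.M. Wald, {\sl Phys.\ Rev.\ D} {\bf 48} (1993) R3427.
\bibitem{IW} V. Iyer and R.M. Wald, {\sl Phys.\ Rev.\ D} {\bf 50} (1994) 846.
\bibitem{Myers} R.C. Myers, {\sl Phys.\ Rev.\ D} {\bf 50} (1994) 6412.
\bibitem{RST} J.G. Russo, L. Susskind and L. Thorlacius,
{\sl Phys.\ Rev.\ D} {\bf 46} (1992) 3444.
\bibitem{FPST} T.M. Fiola, J. Preskill, A. Strominger and S.P. Trivedi,
{\sl Phys.\ Rev.\ D} {\bf 50} (1994) 3987.
\bibitem{HFS} K. Hirata, Y. Fujiwara and J. Soda, gr-qc/9602048.
\bibitem{MM} G. Michaud and R.C. Myers, gr-qc/9508063.
\bibitem{Lowe} D.A. Lowe, hep-th/9209008.
\bibitem{PS} T. Piran and A. Strominger,
{\sl Phys.\ Rev.\ D} {\bf 48} (1993) 4729.
\bibitem{APR} A. Ashtekar, F. Pretorius and F.M. Ramazano\u{g}lu,
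arXiv:1012.0077.
\bibitem{Ori} A. Ori, arXiv:1007.3856.
\bibitem{BR} M. Buri\'c and V. Radovanovi\'c, hep-th/0007172.
\bibitem{Wall} A.C. Wall, arXiv:1105.3520.
\bibitem{BE} R. Bousso and N. Engelhardt, arXiv:1510.02099.
\bibitem{MSTV} U. Moitra, S.K. Sake, S.P. Trivedi and V. Vishal,
arXiv:1908.08523.
\bibitem{BC} A. Bilal and C.G. Callan, {\sl Nucl.\ Phys.\ B} {\bf 394} (1993) 73.
\bibitem{dA} S.P. de Alwis, {\sl Phys.\ Lett.\ B} {\bf 289} (1992) 278.
\bibitem{RST2} J.G. Russo, L. Susskind and L. Thorlacius,
{\sl Phys.\ Lett.\ B} {\bf 292} (1992) 13.
\bibitem{BPP} S. Bose, L. Parker and Y. Peleg,
{\sl Phys.\ Rev.\ D} {\bf 52} (1995) 3512.
\end{thebibliography}

\end{document}
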